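\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{col}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\h}{{\rm h}}
\newcommand{\wh}{\widehat}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\Bc}{\dot B^{1/2}_{2,1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A short proof for the 3-D MHD system]
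{A short proof of global existence for the 3-D non-resistive MHD system
near equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abidi and Zhang on the viscous,
non-resistive incompressible MHD system in $\R^3$. The solution is global if the
initial velocity is small in $\Bc$ and the initial magnetic field is a small
compactly supported perturbation of $e_3$, with no admissible condition. After
a self-similar profile is subtracted from the Lagrangian displacement, the whole
nonlinearity is estimated in a Banach algebra of Wiener type. No paraproducts
or higher order weighted energies are needed. For a constant initial field, the
same estimate gives the decay rate $t^{-1/2}$ in $H^2$ in place of $t^{-1/4}$,
under a weaker hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with global solutions of the viscous, non-resistive
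incompressible magnetohydrodynamic (MHD) system, for data near the steady state
$(b,u)=(e_3,0)$:
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\p_tb+u\cdot\na b=b\cdot\na u,\qquad (t,x)\in\R^+\times\R^3,\\
&\p_tu+u\cdot\na u-\Delta u+\na p=b\cdot\na b,\\
&\dive u=\dive b=0,\\
&(b,u)|_{t=0}=(b_0,u_0),\qquad b_0=e_3+\e\phi .
\end{aligned}\right.
\end{equation}
The unknowns are the magnetic field $b$, the velocity $u$ and the pressure $p$.
The system describes a viscous fluid which is a perfect conductor. The field has
no diffusion of its own, so any damping of $b-e_3$ must come from the coupling
with $u$.

The stabilizing effect of a background field was established for ideal MHD by
Bardos, Sulem and Sulem \cite{BSS}. In the viscous case, Lin and Zhang \cite{LZ}
treated a model system. Global small solutions of the MHD system itself were
constructed by Lin, Xu and Zhang \cite{LXZ} in two dimensions and by Xu and Zhang
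\cite{XZ} in three, under an admissible condition. In three dimensions it reads
\begin{equation}\label{adm}
\int_\R(b_0-e_3)(c(\theta))\,d\theta=0
\quad\text{for every integral curve $c$ of $b_0$.}
\end{equation}
The two-dimensional condition was removed by Ren, Wu, Xiang and Zhang
\cite{RWXZ}; see also \cite{Zh}. The three-dimensional theorem without
\eqref{adm} is due to Abidi and Zhang \cite{AZ}, who use anisotropic
paradifferential calculus and a hierarchy of energy estimates. Deng and Zhang
\cite{DZ} obtained faster decay by a Nash--Moser scheme, for $u_0$ small in
$W^{N,1}\cap H^N$ with $N$ large. The most elementary treatment known to us is the
time-weighted energy method of Cai, Han and Zhao \cite{CHZ}, which requires both
\eqref{adm} and smallness in $H^3$. Our aim is a short proof of the full theorem
of \cite{AZ}, in which \eqref{adm} is not assumed and $u_0$ is small only in the
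critical norm.

We first introduce the norms. Write $\xi=(\xi_\h,\xi_3)$, and let $\Delta_j$ and
$\Delta^{\rm v}_\ell$ be the homogeneous Littlewood--Paley blocks in $|\xi|$ and in
$|\xi_3|$ (see \cite{BCD}). The hypotheses of \cite{AZ} involve
\[
\|f\|_{\Bc}=\sum_{j}2^{j/2}\|\Delta_jf\|_{L^2},\qquad
\|f\|_{\cB^{s_1,s_2}_{r_1,r_2}}=\Bigl\|2^{js_1}\bigl\|2^{\ell s_2}
\|\Delta_j\Delta^{\rm v}_\ell f\|_{L^2}\bigr\|_{\ell^{r_2}_\ell}\Bigr\|_{\ell^{r_1}_j},
\]
and $\cB^{s_1,s_2}=\cB^{s_1,s_2}_{1,1}$. The proof uses the following norms instead.

\begin{defi}\label{def1}
Let $I_\ell=\{\xi_3:\,2^\ell\le|\xi_3|<2^{\ell+1}\}$. For a function $h$ on $\R$, put
$[h]_\gamma=\sum_{\ell\in\Z}2^{\ell\gamma}\|h\|_{L^2(I_\ell)}$. For $t\ge0$ and a
function $f$ on $\R^3$, put
\[
\|f\|_{(t)}=\int_{\R^2}\Bigl([\wh f(\xi_\h,\cdot)]_{1/2}
+(1+t)^{-1/8}\w{\xi_\h}^{1/4}[\wh f(\xi_\h,\cdot)]_{1/4}\Bigr)\,d\xi_\h .
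\]
\end{defi}

\begin{defi}\label{def2}
Let $r\in\{1,2,\infty\}$ and $J_n=[2^n-1,2^{n+1}-1]\cap[0,T]$. For a function $f$ on
$[0,T]\times\R^3$, put
\[
\|f\|_{\cX^r_T}=\sup_{n\ge0}\bigl\|\,\|f(t)\|_{(t)}\bigr\|_{L^r(J_n)},\qquad
\|f\|_{\cH^r_T}=\bigl\|\w\xi^2\|\wh f(\cdot,\xi)\|_{L^r(0,T)}\bigr\|_{L^2_\xi}.
\]
\end{defi}

All these norms are monotone functions of $|\wh f|$. We prove the following theorem.

\begin{thm}\label{thm1}
There are absolute constants $c_0,\delta_0>0$ and, for each divergence-free
$\phi\in C^3_c(\R^3)$, a constant $\e_0>0$ with the following properties. Let
$b_0=e_3+\e\phi$, and let $u_0\in H^s(\R^3)$ be divergence-free, with $3/2<s\le3$.

\smallskip
{\rm(1)} If
\begin{equation}\label{small1}
\|u_0\|_{\Bc}\le c_0\quad\text{and}\quad 0\le\e\le\e_0,
\end{equation}
then \eqref{mhd} has a unique global solution such that, for all $T>0$,
\begin{equation}\label{class}
\begin{gathered}
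b-e_3,\ u\in C([0,T];H^s),\qquad \na u\in L^2(0,T;H^s),\\
\na p\in C([0,T];H^{s-1}).
\end{gathered}
\end{equation}

{\rm(2)} If $\e=0$ and
\begin{equation}\label{small2}
\|u_0\|_{\dot H^{-1}}+\|u_0\|_{H^2}\le\delta_0,
\end{equation}
then
\begin{equation}\label{decay}
\|u(t)\|_{H^2}+\|b(t)-e_3\|_{H^2}\le C\w t^{-1/2}.
\end{equation}
In particular, \eqref{decay} holds if $\e=0$ and the quantity
\begin{equation}\label{AZnorm}
\|u_0\|_{\cB^{0,0}}+\|u_0\|_{\cB^{3,0}}+\|u_0\|_{\cB^{-1,-1/2}_{\infty,\infty}}
+\|u_0\|_{\cB^{3,-1/2}_{2,\infty}}
\end{equation}
is small enough.
\end{thm}

\begin{rmk}
(1) Theorem 1.1 of \cite{AZ} consists of part (1) and the rate $\w t^{-1/4}$ for
small \eqref{AZnorm}. The rate $\w t^{-1/2}$ appears in \cite{DZ} for smooth
integrable data. The only result on \eqref{mhd} that we quote is the local theory,
Proposition \ref{local}.

(2) The following heuristics explain Definition \ref{def1}. When \eqref{adm} fails,
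the initial displacement $Y_0$ which straightens the field lines has different
limits as $y_3\to\pm\infty$. The linearized flow spreads this step over a length
$\sqrt t$, and one expects $\|\na u(t)\|_{L^\infty}$ to be of size $\e/t$. We therefore
subtract $Y_0(y_\h,y_3/\sqrt{1+t})$, use a norm which is invariant under this
dilation, and integrate only over dyadic time intervals. The term
$[\,\cdot\,]_{1/4}$ makes the step a multiplier. It also gives the past a decaying
weight in Duhamel's formula.

(3) The route taken in \cite{AZ} is to show $\na u\in L^1(\R^+;L^\infty)$. In Section 4
of the arXiv version of that paper, a primitive of $e_3-b_0$ along the field lines
is written with a cut-off that is compactly supported in the vertical variable.
Such a primitive can vanish at both ends only under \eqref{adm}, and we could not
justify this step for general $\phi$. We neither use nor claim that integrability
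when $\e\neq0$; see \eqref{log} for our substitute.

(4) Several ingredients are borrowed. The damped wave equation for the
displacement, the volume-preserving labels, and the energy behind Lemma
\ref{kernel} come from \cite{LXZ,XZ}; see also \cite{AZ,CHZ}. Closing a Lagrangian
system by $L^1$ maximal regularity follows \cite{DM}. The use of $L^1$ norms of the
Fourier transform is inspired by \cite{LL}, the vertical Besov norm by \cite{Pa},
and the order of integration in $\cH^r_T$ by \cite{CL}. Subtracting a self-similar
profile that joins two end states is the diffusion wave idea of \cite{HL}. We
estimate the pressure through a first order system, a familiar device for
elliptic equations in divergence form (see e.g.\ \cite{AAM}).
\end{rmk}

\noindent{\bf Notation.} We write $a\lesssim b$ for $a\le Cb$ with $C$ independent of
the data and of time, and $a\sim b$ if also $b\lesssim a$. Constants $C_\phi$ depend
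only on $\phi$. We set $\w\xi=(1+|\xi|^2)^{1/2}$ and $\wh f=\cF f$, and $|D|^{-1}$ is the
multiplier $|\xi|^{-1}$. Repeated indices are summed, and $f\otimes g$ is the array of
all products of an entry of $f$ with an entry of $g$.

\section{Lagrangian formulation of \eqref{mhd}}

We start from the local theory; see also \cite{FMRR}.

\begin{prop}[Proposition 6.1 of \cite{XZ}]\label{local}
Let $s>3/2$, and let $b_0-e_3,u_0\in H^s(\R^3)$ be divergence-free. Then \eqref{mhd}
has a unique solution on a maximal interval $[0,T^*)$ which satisfies \eqref{class}
for all $T<T^*$. If $T^*<\infty$, then
\[
\int_0^{T^*}\bigl(\|\na u(t)\|_{L^\infty}+\|b(t)\|_{L^\infty}^2\bigr)\,dt=\infty .
\]
\end{prop}

From now on $(b,u)$ is this solution, $B=b-e_3$ and $T<T^*$.

\medskip
\noindent$\bullet$ \underline{The labels.}
Let $\phi$ be supported in $\{|x|<R\}$. Define $\Phi(y)=y+Y_0(y)$ by the ordinary
differential equation
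\[
\p_3\Phi=b_0(\Phi),\qquad \Phi(y_\h,-R)=(y_\h,-R).
\]
Then $\p_3Y_0=\e\phi\circ\Phi$. If $\e\|\phi\|_{L^\infty}\le1/2$, then $\p_3\Phi^3\ge1/2$,
and therefore
\begin{equation}\label{supp}
Y_0=0\ \text{ if }|y_\h|\ge R\text{ or }y_3\le-R,\qquad
\p_3Y_0=0\ \text{ if }y_3\ge3R .
\end{equation}
Differentiating the equation and applying Gronwall's lemma on $[-R,3R]$ gives
\begin{equation}\label{Y0}
\|Y_0\|_{C^3}+\|\p_3Y_0\|_{C^3}\le C_\phi\e .
\end{equation}
We take $\e$ so small that $\|\na Y_0\|_{L^\infty}\le1/2$, so that $\Phi$ is a
bi-Lipschitz diffeomorphism. Since $\det\na\Phi=1$ at $y_3=-R$ and $\dive b_0=0$,
Liouville's formula gives $\det\na\Phi=1$ everywhere. Composition with $\Phi$ is
bounded on $L^2$ and on $\dot H^1$. Hence, by real interpolation,
\begin{equation}\label{u0}
\|u_0\circ\Phi\|_{\Bc}\lesssim\|u_0\|_{\Bc}.
\end{equation}

\medskip
\noindent$\bullet$ \underline{The displacement.}
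Let $X(t,y)=y+Y(t,y)$ solve $X_t=u(t,X)$ with $X(0)=\Phi$. Then $\det\na X=1$. Both
$b\circ X$ and $\p_3X$ solve $v_t=(\na u\circ X)v$ with the same initial value, so they
are equal. Thus
\begin{equation}\label{dict}
u\circ X=Y_t,\qquad B\circ X=\p_3Y,\qquad (b\cdot\na b)\circ X=\p_3^2Y .
\end{equation}
The matrix $A=(\na X)^{-1}$ is the adjugate of $I+\na Y$. So the entries of $A-I$ and
$AA^t-I$ are polynomials in $\na Y$ without constant term. The chain rule and Piola's
identity $\p_jA_{ji}=0$ give
\begin{equation}\label{piola}
(\p_ig)\circ X=A_{ji}\p_j(g\circ X)=\p_j(A_{ji}\,g\circ X).
\end{equation}
The momentum equation becomes
\begin{equation}\label{eqY}
\begin{gathered}
Y_{tt}-\Delta Y_t-\p_3^2Y=\dive F,\\
F^{ij}=(AA^t-I)_{jk}\p_kY^i_t-A_{ji}\,p\circ X ,
\end{gathered}
\end{equation}
where $(\dive F)^i=\p_jF^{ij}$.

\medskip
\noindent$\bullet$ \underline{The pressure.}
Let $\Sigma=B\otimes B-u\otimes u$. Taking the divergence of the momentum equation, we
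may normalize $p=\Delta^{-1}\dive\dive\Sigma$. Put $\psi=-\Delta^{-1}\curl\dive\Sigma$.
Then $(p,\psi)\in C([0,T];H^s)$, and Helmholtz's decomposition of $\dive\Sigma$ reads
\[
\cD(p,\psi):=(\na p+\curl\psi,\ \dive\psi)=(\dive\Sigma,\ 0).
\]
Write $\cD=D_i\p_i$ with constant $4\times4$ matrices $D_i$, and let $P=(p,\psi)\circ X$.
By \eqref{piola},
\[
\cD P=\p_j\Bigl(A_{ji}\,(\Sigma^{\cdot i}\circ X,\,0)-(A-I)_{ji}D_iP\Bigr).
\]
For $q\in\mathbb C$ and $v\in\mathbb C^3$ we have
$|\xi q+\xi\times v|^2+|\xi\cdot v|^2=|\xi|^2(|q|^2+|v|^2)$. That is,
$|\wh{\cD P}|=|\xi||\wh P|$. We obtain the pointwise bound
\begin{equation}\label{press}
\begin{gathered}
|\wh P|\lesssim\bigl|\cF\bigl(A\otimes(\Sigma\circ X)\bigr)\bigr|
+\bigl|\cF\bigl((A-I)\otimes P\bigr)\bigr|,\\
\Sigma\circ X=\p_3Y\otimes\p_3Y-Y_t\otimes Y_t .
\end{gathered}
\end{equation}
No derivative falls on $P$ here, so that only an algebra property will be needed
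to estimate it.

\medskip
\noindent$\bullet$ \underline{The profile.}
Let $\tau=\sqrt{1+t}$, $S_tf(y)=f(y_\h,y_3/\tau)$ and $\Lambda=-\frac12y_3\p_3$. We have
$\p_tS_tf=\tau^{-2}S_t\Lambda f$. Define
\[
Z=S_tY_0,\qquad W=Y-Z .
\]
By \eqref{eqY},
\begin{equation}\label{eqW}
W_{tt}-\Delta W_t-\p_3^2W=f,\qquad W|_{t=0}=0,\qquad W_t|_{t=0}=W_1,
\end{equation}
where
\begin{equation}\label{source}
f=\dive(F+\na Z_t)+\p_3^2Z-Z_{tt},\qquad W_1=u_0\circ\Phi-\Lambda Y_0 .
\end{equation}
When $\e=0$, we have $Y_0=Z=0$ and $W=Y$.

The next lemma is purely qualitative. Its routine proof is in Appendix \ref{app}.

\begin{lem}\label{reg}
Let $\sigma=\min(s,2)$. Then $W_t,\p_3W,P\in L^\infty(0,T;H^\sigma)$ and
$\na W_t\in L^2(0,T;H^\sigma)$. In particular $\na W\in C([0,T];H^\sigma)$.
\end{lem}

For $E=\cX$ or $E=\cH$, we set
\[
N_E(T)=\|\na W\|_{E^\infty_T}+\|\na W_t\|_{E^1_T}+\|(W_t,\p_3W)\|_{E^2_T}.
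\]
Theorem \ref{thm1} will follow from two bounds for the solution of \eqref{eqW}.

\begin{thm}\label{thm2}
If $c_0$, $\delta_0$ and $\e_0$ are small enough, the following hold for all $T<T^*$.

{\rm(1)} Under \eqref{small1}, $N_\cX(T)\lesssim\|u_0\|_{\Bc}+C_\phi\e$.

{\rm(2)} If $\e=0$, $s=2$ and \eqref{small2} holds, then $N_\cH(T)\lesssim\delta_0$.
\end{thm}

\section{Estimates related to the vertical dyadic decomposition}

Fix a smooth function $\chi:\R\to[0,1]$ which equals $0$ on $(-\infty,0]$ and $1$ on
$[1,\infty)$.

\begin{lem}\label{alg}
Let $\sigma>3/2$ and $f,g\in L^2(\R^3)$. Uniformly in $t\ge0$,
\begin{align}
&\|f\|_{L^\infty}\lesssim\|f\|_{(t)}\le\|f\|_{(0)}\lesssim\|f\|_{H^\sigma},\label{emb}\\
&\|S_tf\|_{(t)}\sim\|f\|_{(0)},\label{scal}\\
&\|fg\|_{(t)}\lesssim\|f\|_{(t)}\|g\|_{(t)},\label{prod}\\
&\|\chi(y_3)f\|_{(0)}\lesssim\|f\|_{(0)}.\label{step}
\end{align}
\end{lem}

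\begin{proof}
The first inequality in \eqref{emb} follows from $\|h\|_{L^1}\lesssim[h]_{1/2}$. The last
follows from the Cauchy--Schwarz inequality in $(\ell,\xi_\h)$, because
\[
\sum_\ell\bigl(2^\ell+\w{\xi_\h}^{1/2}2^{\ell/2}\bigr)\bigl(\w{\xi_\h}+2^\ell\bigr)^{-2\sigma}
\lesssim\w{\xi_\h}^{1-2\sigma}\in L^1(\R^2).
\]
The equivalence \eqref{scal} follows from
$[\tau h(\tau\,\cdot)]_\gamma\sim\tau^{1/2-\gamma}[h]_\gamma$.

For \eqref{prod}, let $h$ and $k$ be supported in $I_m$ and $I_n$, with $m\le n$. Then
$h*k$ is supported in $\{|\xi_3|\le2^{n+2}\}$, and
\[
\|h*k\|_{L^2}\le\|h\|_{L^1}\|k\|_{L^2}\lesssim2^{m/2}\|h\|_{L^2}\|k\|_{L^2}.
\]
Hence $[h*k]_\gamma\lesssim2^{n\gamma+m/2}\|h\|_{L^2}\|k\|_{L^2}$ for
$\gamma\in\{\frac14,\frac12\}$. Since $n\gamma+m/2\le m\gamma+n/2$, we may put the
exponent $\gamma$ on either factor. Summing over the dyadic pieces, we get
\[
[h*k]_\gamma\lesssim[h]_\gamma[k]_{1/2}\quad\text{for all $h$ and $k$.}
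\]
Now apply Minkowski's inequality to the horizontal convolution and use
$\w{\xi_\h}^{1/4}\le\w{\xi_\h-\xi_\h'}^{1/4}+\w{\xi_\h'}^{1/4}$. This proves \eqref{prod}.

For \eqref{step}, let $v\in L^2(\R)$ with $\wh v$ supported in $I_m$. For $\ell\le m+1$ we
use $\|\wh{\chi v}\|_{L^2(I_\ell)}\le\|\wh v\|_{L^2}$. Away from the origin,
$\wh\chi=\wh{\chi'}/(i\xi_3)$ is bounded by $C|\xi_3|^{-1}\w{\xi_3}^{-1}$. So for
$\ell\ge m+2$,
\[
\|\wh{\chi v}\|_{L^2(I_\ell)}\lesssim\|\wh v\|_{L^1}\|\wh\chi\|_{L^2(|\xi_3|\ge2^{\ell-1})}
\lesssim2^{(m-\ell)/2}\min(1,2^{-\ell/4})\|\wh v\|_{L^2}.
\]
Summing in $\ell$, we find
\[
[\wh{\chi v}]_{1/4}\lesssim[\wh v]_{1/4},\qquad
[\wh{\chi v}]_{1/2}\lesssim[\wh v]_{1/2}+[\wh v]_{1/4}.
\]
Summation in $m$ extends these bounds to all $v\in L^2(\R)$. We apply them for each
$\xi_\h$ and obtain \eqref{step}.
\end{proof}

\begin{col}\label{holder}
For $E=\cX$ or $E=\cH$,
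\[
\|fg\|_{E^1_T}\lesssim\|f\|_{E^\infty_T}\|g\|_{E^1_T},\qquad
\|fg\|_{E^1_T}\lesssim\|f\|_{E^2_T}\|g\|_{E^2_T}.
\]
\end{col}

\begin{proof}
For $\cX$, use \eqref{prod} and H\"older's inequality on each $J_n$. For $\cH$, H\"older's
inequality in time gives
$\|\wh{fg}\|_{L^1_t}\lesssim\|\wh f\|_{L^r_t}*\|\wh g\|_{L^{r'}_t}$ pointwise in $\xi$, and
$H^2(\R^3)$ is an algebra.
\end{proof}

\begin{lem}\label{profile}
For every $g\in L^2(\R^3)$, $\|g\,\na Z(t)\|_{(t)}\le C_\phi\e\|g\|_{(t)}$. Moreover,
\[
\|(Z_t,\p_3Z)\|_{\cX^2_T}+\|\na Z_t\|_{\cX^1_T}
+\bigl\||D|^{-1}(\p_3^2Z-Z_{tt})\bigr\|_{\cX^1_T}+\|\Lambda Y_0\|_{\Bc}\le C_\phi\e .
\]
\end{lem}

\begin{proof}
The entries of $\na Z$ are $S_ta$ or $\tau^{-1}S_ta$, where $a$ is an entry of $\na Y_0$. By
\eqref{scal}, it is enough to prove $\|ag\|_{(0)}\le C_\phi\e\|g\|_{(0)}$. By \eqref{supp} and
\eqref{Y0},
\[
a=a_+(y_\h)\chi(y_3)+a_c(y),\qquad \|a_+\|_{H^2(\R^2)}+\|a_c\|_{H^2(\R^3)}\le C_\phi\e,
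\]
where $a_+=a(\cdot,3R)$. The factor $a_c$ is handled by \eqref{prod} and \eqref{emb}, and
$\chi$ by \eqref{step}. Multiplication by $a_+$ is a convolution in $\xi_\h$ alone, so its
norm is at most $C\|\w{\xi_\h}^{1/4}\wh{a_+}\|_{L^1}\lesssim\|a_+\|_{H^2}$.

Next, we have
\begin{gather*}
\p_3Z=\tau^{-1}S_t\p_3Y_0,\qquad Z_t=\tau^{-2}S_t\Lambda Y_0,\\
\p_3^2Z=\tau^{-2}S_t\p_3^2Y_0,\qquad Z_{tt}=\tau^{-4}S_t(\Lambda^2-\Lambda)Y_0 .
\end{gather*}
Let $h$ be any of $\p_3Y_0$, $\Lambda Y_0$, $\na\Lambda Y_0$, $\p_3^2Y_0$, $\Lambda^2Y_0$. By
\eqref{supp} and \eqref{Y0}, $h$ is supported in a fixed compact set and
$\|h\|_{C^2}\le C_\phi\e$. Hence $\|h\|_{\Bc}+\|h\|_{(0)}\le C_\phi\e$. Also, for
$\gamma\in\{\frac14,\frac12\}$,
\[
\sup_{\xi_\h}\,[\wh h(\xi_\h,\cdot)]_\gamma
\lesssim\int_{\R^2}\|h(y_\h,\cdot)\|_{H^1(\R)}\,dy_\h\le C_\phi\e .
\]
Since $|\xi|^{-1}\le|\xi_\h|^{-1}$, and $|\xi_\h|^{-1}$ is integrable on the unit disc, the
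scaling argument for \eqref{scal} gives
\[
\|S_th\|_{(t)}+\bigl\||D|^{-1}S_th\bigr\|_{(t)}\le C_\phi\e .
\]
The lemma follows because $\int_{J_n}\tau^{-2}\,dt\le\log2$.
\end{proof}

\section{$L^1$ in time estimate of $\na W_t$}

Let $\Gamma(t,\xi)$ solve $\Gamma''+|\xi|^2\Gamma'+\xi_3^2\Gamma=0$ with $\Gamma(0)=0$ and
$\Gamma'(0)=1$, the primes denoting time derivatives. Put
\begin{gather*}
U_\infty=\na W,\qquad U_1=\na W_t,\qquad U_2=(W_t,\p_3W),\\
K_\infty=|\xi|^2|\Gamma|,\qquad K_1=|\xi|^2|\Gamma'|,\qquad
K_2=|\xi|\bigl(|\Gamma'|+|\xi_3\Gamma|\bigr).
\end{gather*}
With $g=|D|^{-1}f$, Duhamel's formula for \eqref{eqW} gives
\begin{equation}\label{duh}
|\wh U_r(t,\xi)|\lesssim K_r(t,\xi)\frac{|\wh W_1(\xi)|}{|\xi|}
+\int_0^tK_r(t-t',\xi)\,|\wh g(t',\xi)|\,dt'.
\end{equation}
For $\xi_3\neq0$, define the damping rate $\kappa=\kappa(\xi)$ by
\[
\frac1\kappa=\frac1{|\xi|^2}+\frac{|\xi|^2}{\xi_3^2}.
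\]
Then $\kappa\le|\xi|^2$ and $\kappa^{-1}\le1+\w{\xi_\h}^2/\xi_3^2$. Finally, let
\begin{gather*}
M_\infty(t,\xi)=\min(1,|\xi|^2t),\\
M_r(t,\xi)=\kappa^{1/r}e^{-\kappa t/6}+|\xi|^{2/r}e^{-|\xi|^2t/6}\qquad(r=1,2).
\end{gather*}
Direct integration shows that, for $r=1,2,\infty$,
\begin{equation}\label{M}
\|M_r(\cdot,\xi)\|_{L^r(0,T)}\lesssim\min(1,\sqrt T|\xi|).
\end{equation}

\begin{lem}\label{kernel}
Let $\xi_3\in I_\ell$ and $\xi^\ell=(\xi_\h,2^\ell)$. Then, for $r=1,2,\infty$,
\[
K_r(t,\xi)\lesssim e^{-\kappa(\xi^\ell)t/6}M_r(t,\xi^\ell).
\]
\end{lem}

\begin{proof}
Write $a=|\xi|^2$ and $L=(\Gamma')^2+(\Gamma'+a\Gamma)^2+2\xi_3^2\Gamma^2$. Then
\[
L'=-2a\bigl((\Gamma')^2+\xi_3^2\Gamma^2\bigr)
\le-2\kappa\bigl((\Gamma')^2+(a^2+\xi_3^2)\Gamma^2\bigr)\le-\tfrac23\kappa L,
\]
and therefore
\begin{equation}\label{G1}
|\Gamma'|+(a+|\xi_3|)|\Gamma|\lesssim e^{-\kappa t/3}.
\end{equation}
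We claim that also
\begin{equation}\label{G2}
a|\Gamma'|\lesssim ae^{-at}+\kappa e^{-\kappa t/3}.
\end{equation}
If $|\xi_3|\ge a$, then $a\le2\kappa$ and \eqref{G1} suffices. If $|\xi_3|<a$, then
$\xi_3^2/a\le2\kappa$, so \eqref{G1} gives $\xi_3^2|\Gamma|\lesssim\kappa e^{-\kappa t/3}$. We
insert this into
\[
\Gamma'(t)=e^{-at}-\int_0^te^{-a(t-t')}\xi_3^2\Gamma(t')\,dt'
\]
and use $\kappa\le a$ to obtain \eqref{G2}.

By \eqref{G1}, $|\Gamma|\lesssim t$, and so $K_\infty\lesssim\min(1,at)e^{-\kappa t/3}$. By
\eqref{G1}, \eqref{G2} and the inequality $|\xi||\xi_3|/(a+|\xi_3|)\le\sqrt\kappa$,
\[
K_r\lesssim\kappa^{1/r}e^{-\kappa t/3}+a^{1/r}e^{-at}\qquad(r=1,2).
\]
Thus $K_r(t,\xi)\lesssim e^{-\kappa t/6}M_r(t,\xi)$ in all cases. It remains to note that
the values of $a$ and $\kappa$ at $\xi$ lie between one and four times their values at
$\xi^\ell$.
\end{proof}

\begin{lem}\label{linear}
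The solution of \eqref{eqW} satisfies
\begin{align}
N_\cX(T)&\lesssim\|W_1\|_{\Bc}+\bigl\||D|^{-1}f\bigr\|_{\cX^1_T},\label{linX}\\
N_\cH(T)&\lesssim\bigl\||D|^{-1}W_1\bigr\|_{H^2}+\bigl\||D|^{-1}f\bigr\|_{\cH^1_T}.\label{linH}
\end{align}
\end{lem}

\begin{proof}
By Lemma \ref{kernel} and \eqref{M}, $\|K_r(\cdot,\xi)\|_{L^r(\R^+)}\lesssim1$. So
\eqref{linH} follows from \eqref{duh} and Young's inequality in time, for each fixed $\xi$.

For \eqref{linX}, we introduce the weight
\[
\omega(t,\xi)=(1+t)^{1/8}+\bigl(\w{\xi_\h}/|\xi_3|\bigr)^{1/4},
\]
so that
\begin{equation}\label{weight}
(1+t)^{1/8}\|v\|_{(t)}=\int_{\R^2}\sum_\ell2^{\ell/2}\omega(t,\xi^\ell)
\|\wh v(\xi_\h,\cdot)\|_{L^2(I_\ell)}\,d\xi_\h .
\end{equation}
For $t'\le t$ we have $\omega(t)\le\omega(t')+(t-t')^{1/8}$ and
$\kappa^{-1/8}\le\omega(t')$. Therefore
\begin{equation}\label{key}
\omega(t,\xi)\,e^{-\kappa(\xi)(t-t')/6}\lesssim\omega(t',\xi).
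\end{equation}
Moreover, $\omega(0,\xi)\le2(\w\xi/|\xi_3|)^{1/4}$ and
$\w\xi\min(1,\sqrt T|\xi|)\le(1+\sqrt T)|\xi|$. Therefore
\begin{equation}\label{low}
\omega(0,\xi)\min(1,\sqrt T|\xi|)\lesssim(1+T)^{1/8}\bigl(|\xi|/|\xi_3|\bigr)^{1/4}.
\end{equation}

Fix $(\xi_\h,\ell)$. We take the $L^2(I_\ell)$ norm in \eqref{duh}, multiply by
$\omega(t)=\omega(t,\xi^\ell)$, and use Lemma \ref{kernel} and \eqref{key}:
\begin{align*}
\omega(t)\|\wh U_r(t)\|_{L^2(I_\ell)}\lesssim{}&
M_r(t,\xi^\ell)\,\omega(0)\bigl\||\xi|^{-1}\wh W_1\bigr\|_{L^2(I_\ell)}\\
&+\int_0^tM_r(t-t',\xi^\ell)\,\omega(t')\|\wh g(t')\|_{L^2(I_\ell)}\,dt'.
\end{align*}
By Young's inequality, \eqref{M} and \eqref{low}, the $L^r(0,T)$ norm of the left-hand side
is at most a constant times
\[
(1+T)^{1/8}2^{-\ell/4}\bigl\||\xi|^{-3/4}\wh W_1\bigr\|_{L^2(I_\ell)}
+\int_0^T\omega(t)\|\wh g(t)\|_{L^2(I_\ell)}\,dt .
\]
We multiply by $2^{\ell/2}$, sum in $\ell$ and integrate in $\xi_\h$. The spectrum of
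$\Delta_jW_1$ lies in $\{|\xi|\sim2^j\}$, where $|\xi_\h|\lesssim2^j$ and $2^\ell\lesssim2^j$.
So the Cauchy--Schwarz inequality gives
\[
\int_{\R^2}\sum_\ell2^{\ell/4}\bigl\||\xi|^{-3/4}\wh W_1\bigr\|_{L^2(I_\ell)}\,d\xi_\h
\lesssim\sum_j2^{j}\,2^{j/4}\,2^{-3j/4}\|\Delta_jW_1\|_{L^2}=\|W_1\|_{\Bc}.
\]
By \eqref{weight} and Minkowski's inequality, we arrive at
\begin{align*}
\bigl\|(1+t)^{1/8}\|U_r(t)\|_{(t)}\bigr\|_{L^r(0,T)}\lesssim{}&(1+T)^{1/8}\|W_1\|_{\Bc}\\
&+\int_0^T(1+t)^{1/8}\|g(t)\|_{(t)}\,dt .
\end{align*}
Applying this with $T$ replaced by the right endpoint of $J_n$, we get
\[
2^{n/8}\bigl\|\,\|U_r(t)\|_{(t)}\bigr\|_{L^r(J_n)}
\lesssim2^{n/8}\|W_1\|_{\Bc}+\sum_{m\le n}2^{m/8}\|g\|_{\cX^1_T}.
\]
The geometric sum is $O(2^{n/8})$, and \eqref{linX} follows.
\end{proof}

We now estimate the source term, for both families of norms at once. Let
$\eta=C_\phi\e$, with $C_\phi$ the constant of Lemma \ref{profile}. The choice $E=\cH$ is
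made only when $\e=0$ and $s=2$; in that case $Z=0$ and $\eta=0$.

\begin{prop}\label{nonlinear}
There is an absolute constant $\delta_1>0$ such that, if $N=N_E(T)\le\delta_1$ and
$\eta\le\delta_1$, then
\[
\bigl\||D|^{-1}f\bigr\|_{E^1_T}\lesssim\eta+N^2 .
\]
\end{prop}

\begin{proof}
Recall that $Y=W+Z$. By Corollary \ref{holder} and Lemma \ref{profile}, multiplication by
an entry of $\na Y$ has norm $\lesssim N+\eta$ on $E^1_T$. The same holds for the entries of
$A-I$ and $AA^t-I$, since they are polynomials in $\na Y$ without constant term. By Lemma
\ref{profile} again,
\[
\|\na Y_t\|_{E^1_T}+\|(Y_t,\p_3Y)\|_{E^2_T}\lesssim N+\eta .
\]
Hence \eqref{press} and Corollary \ref{holder} give
\[
\|P\|_{E^1_T}\lesssim(N+\eta)^2+(N+\eta)\|P\|_{E^1_T}.
\]
The left-hand side is finite by Lemma \ref{reg} and \eqref{emb}, so the last term can be
absorbed if $\delta_1$ is small. By \eqref{eqY}, it follows that
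$\|F\|_{E^1_T}\lesssim(N+\eta)^2$. Since $|D|^{-1}\dive$ has a bounded symbol,
\eqref{source} and Lemma \ref{profile} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The function $T\mapsto N_E(T)$ is finite, continuous, and tends to $0$ as $T\to0$. For
$E=\cX$, this follows from Lemma \ref{reg} and \eqref{emb}. For $E=\cH$, it follows from
Lemma \ref{reg} with $\sigma=2$, Minkowski's inequality, and
$\na W=\int_0^t\na W_t\,dt'$.

Let $d=\|u_0\|_{\Bc}+\eta$ if $E=\cX$, and $d=\delta_0$ if $E=\cH$. Assume
$\eta\le\delta_1$. By \eqref{u0}, Lemmas \ref{profile} and \ref{linear}, and Proposition
\ref{nonlinear}, there is an absolute constant $C_1\ge1$ such that
\[
N_E(T)\le\delta_1\quad\Longrightarrow\quad N_E(T)\le C_1\bigl(d+N_E(T)^2\bigr).
\]
Decrease $\delta_1$ so that $2C_1\delta_1\le1$. Then choose $c_0$, $\delta_0$ and $\e_0$ so
that $2C_1d<\delta_1$. Now $N_E(T)\le\delta_1$ implies $N_E(T)\le2C_1d<\delta_1$. By
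continuity, $N_E(T)\le2C_1d$ for all $T<T^*$.
\end{proof}

\section{The decay of the solutions when $b_0=e_3$}

\begin{prop}\label{dec}
Let $\e=0$ and $s=2$, and assume \eqref{small2}. Then
$\cE(t)=\|u(t)\|_{H^2}^2+\|B(t)\|_{H^2}^2$ satisfies
$\cE(t)\lesssim\delta_0^2(1+t)^{-1}$ for $t<T^*$.
\end{prop}

\begin{proof}
Here $W=Y$. Since $\|\wh v\|_{L^1}\lesssim\|v\|_{H^2}$, part (2) of Theorem \ref{thm2} gives
\[
\|\na Y\|_{L^\infty(0,T;H^2)}+\|\na Y_t\|_{L^1(0,T;L^\infty)}
+\|(Y_t,\p_3Y)\|_{L^2(0,T;H^2)}\lesssim\delta_0 .
\]
Thus $A-I$ is bounded in $H^2$, and $A$ is a multiplier of $L^2$ and of $H^1$. Using
\eqref{piola} twice and $\det\na X=1$, we find $\|v\|_{H^2}\lesssim\|v\circ X\|_{H^2}$. By
\eqref{dict}, therefore,
\begin{equation}\label{int}
\int_0^{T^*}\cE\,dt\lesssim\delta_0^2,\qquad
\int_0^{T^*}\bigl(\|\na u\|_{L^\infty}+\|B\|_{L^\infty}^2\bigr)\,dt\lesssim\delta_0 .
\end{equation}

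We now apply the usual $H^2$ energy estimate, justified by mollification, to
\begin{align*}
\p_tB+u\cdot\na B&=\p_3u+B\cdot\na u,\\
\p_tu+u\cdot\na u-\Delta u+\na p&=\p_3B+\dive(B\otimes B).
\end{align*}
The terms $\p_3u$ and $\p_3B$ cancel, and we integrate by parts in $\dive(B\otimes B)$. For
$|\alpha|\le2$, both $[\p^\alpha,u\cdot\na]B$ and $\p^\alpha(B\cdot\na u)$ are sums of
products $\p^\beta(\na u)\,\p^{\beta'}B$ with $|\beta|+|\beta'|\le2$. By the
Gagliardo--Nirenberg inequality, these are bounded in $L^2$ by
\[
C\bigl(\|\na u\|_{L^\infty}\|B\|_{H^2}+\|B\|_{L^\infty}\|\na u\|_{H^2}\bigr).
\]
Also $\|[\p^\alpha,u\cdot\na]u\|_{L^2}\lesssim\|\na u\|_{L^\infty}\|u\|_{H^2}$ and
$\|B\otimes B\|_{H^2}\lesssim\|B\|_{L^\infty}\|B\|_{H^2}$. Hence
\[
\tfrac12\cE'+\|\na u\|_{H^2}^2\lesssim\|\na u\|_{L^\infty}\cE
+\|B\|_{L^\infty}\|\na u\|_{H^2}\cE^{1/2},
\]
and so $\cE'\le C(\|\na u\|_{L^\infty}+\|B\|_{L^\infty}^2)\cE$. By \eqref{int} and Gronwall's
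lemma, $\cE(t)\lesssim\cE(t')$ whenever $t'\le t$. Consequently
\[
(1+t)\cE(t)\lesssim\cE(0)+\int_0^t\cE(t')\,dt'\lesssim\delta_0^2 .\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume \eqref{small1}, and let $d=\|u_0\|_{\Bc}+C_\phi\e$, which is small. By Theorem
\ref{thm2}, \eqref{emb} and \eqref{Y0}, we have $\|\na Y(t)\|_{L^\infty}\lesssim d$ for
$t<T^*$. Hence $A$ and $b\circ X=e_3+\p_3Y$ are uniformly bounded, and \eqref{piola} gives
$\|\na u\|_{L^\infty}\lesssim\|\na Y_t\|_{L^\infty}$. By Theorem \ref{thm2} and Lemma
\ref{profile}, $\|\na Y_t\|_{\cX^1_T}\lesssim d$. Only $O(\log(2+T))$ of the intervals $J_n$
are nonempty, so
\begin{equation}\label{log}
\int_0^T\|\na u(t)\|_{L^\infty}\,dt\lesssim d\,\log(2+T)\qquad\text{for all }T<T^* .
\end{equation}
Proposition \ref{local} now yields $T^*=\infty$, together with uniqueness and \eqref{class}.
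This proves part (1).

If $\e=0$ and \eqref{small2} holds with $\delta_0$ small, then \eqref{small1} holds as well.
Part (1) with $s=2$ gives a global $H^2$ solution, which coincides with the $H^s$ solution
by uniqueness. Proposition \ref{dec} gives \eqref{decay}.

Finally, let $\delta$ denote the quantity \eqref{AZnorm}. Its first two terms control
$\|u_0\|_{H^3}$. Its third term gives
\[
\|\Delta_ju_0\|_{L^2}\le\sum_{2^\ell\lesssim2^j}\|\Delta_j\Delta^{\rm v}_\ell u_0\|_{L^2}
\le\delta\sum_{2^\ell\lesssim2^j}2^j2^{\ell/2}\lesssim\delta\,2^{3j/2}.
\]
Hence $\|u_0\|_{\dot H^{-1}}^2\lesssim\delta^2\sum_{j\le0}2^j+\|u_0\|_{L^2}^2\lesssim\delta^2$,
and \eqref{small2} holds when $\delta$ is small.
\end{proof}

\appendix

\section{The proof of Lemma \ref{reg}}\label{app}

The constants $C_T$ below may depend on the solution and on $T$. Since
$\na u\in L^1(0,T;L^\infty)$, the maps $X(t)$ are uniformly bi-Lipschitz on $[0,T]$.
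Composition with $X(t)$ is thus bounded on $L^2$ and $H^1$, and by interpolation on
$H^{\sigma-1}$.

Let $V=X-\Phi$. We have $\na(v\circ X)=(\na v\circ X)(\na\Phi+\na V)$, where
$\na\Phi\in W^{2,\infty}$. Since $H^\sigma$ multiplies $H^{\sigma-1}$,
\begin{equation}\label{comp}
\|v\circ X\|_{H^\sigma}\le C_T\bigl(1+\|\na V\|_{H^\sigma}\bigr)\|v\|_{H^\sigma}.
\end{equation}
Next, $\na V_t=(\na u\circ X)(\na\Phi+\na V)$ and $\|\na V\|_{L^\infty}\le C_T$. We use
\eqref{comp} and the standard inequality
\[
\|v_1v_2\|_{H^\sigma}\lesssim\|v_1\|_{L^\infty}\|v_2\|_{H^\sigma}
+\|v_1\|_{H^\sigma}\|v_2\|_{L^\infty}
\]
to obtain
\begin{equation}\label{gron}
\|\na V_t\|_{H^\sigma}\le C_T\|\na u\|_{H^\sigma}\bigl(1+\|\na V\|_{H^\sigma}\bigr).
\end{equation}
As $V(0)=0$, Gronwall's lemma bounds $\na V$ in $L^\infty(0,T;H^\sigma)$. To be precise, we
apply this argument to the flows of spatial mollifications of $u$, for which all the norms
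are finite. The bounds are uniform and pass to the limit.

Now \eqref{gron} gives $\na Y_t=\na V_t\in L^2(0,T;H^\sigma)$. By \eqref{comp} and
\eqref{dict}, $Y_t$, $\p_3Y$ and $P$ belong to $L^\infty(0,T;H^\sigma)$. By \eqref{supp} and
\eqref{Y0}, $Z_t$ and $\p_3Z$ belong to $L^\infty(0,T;H^3)$. Since $W=Y-Z$ and $W(0)=0$, the
lemma follows. \qed

\begin{thebibliography}{99}

\bibitem{AZ} H. Abidi and P. Zhang, On the global solution of a 3-D MHD system with
initial data near equilibrium, {\it Comm. Pure Appl. Math.} {\bf 70} (2017), 1509--1561;
arXiv:1511.02978.

\bibitem{AAM} P. Auscher, A. Axelsson and A. McIntosh, Solvability of elliptic systems with
square integrable boundary data, {\it Ark. Mat.} {\bf 48} (2010), 253--287.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear
Partial Differential Equations}, Springer, 2011.

\bibitem{BSS} C. Bardos, C. Sulem and P.-L. Sulem, Longtime dynamics of a conductive fluid
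in the presence of a strong magnetic field, {\it Trans. Amer. Math. Soc.} {\bf 305} (1988),
175--191.

\bibitem{CHZ} Y. Cai, B. Han and N. Zhao, On the energy method for the global solutions to
the three dimensional incompressible non-resistive MHD near equilibrium, arXiv:2310.09732.

\bibitem{CL} J.-Y. Chemin and N. Lerner, Flot de champs de vecteurs non lipschitziens et
\'equations de Navier--Stokes, {\it J. Differential Equations} {\bf 121} (1995), 314--328.

\bibitem{DM} R. Danchin and P. B. Mucha, A Lagrangian approach for the incompressible
Navier--Stokes equations with variable density, {\it Comm. Pure Appl. Math.} {\bf 65}
(2012), 1458--1480.

\bibitem{DZ} W. Deng and P. Zhang, Large time behavior of solutions to 3-D MHD system with
initial data near equilibrium, {\it Arch. Ration. Mech. Anal.} {\bf 230} (2018),
1017--1102; arXiv:1702.05260.

\bibitem{FMRR} C. L. Fefferman, D. S. McCormick, J. C. Robinson and J. L. Rodrigo, Higher
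order commutator estimates and local existence for the non-resistive MHD equations and
related models, {\it J. Funct. Anal.} {\bf 267} (2014), 1035--1056.

\bibitem{HL} L. Hsiao and T.-P. Liu, Convergence to nonlinear diffusion waves for solutions
of a system of hyperbolic conservation laws with damping, {\it Comm. Math. Phys.}
{\bf 143} (1992), 599--605.

\bibitem{LL} Z. Lei and F. Lin, Global mild solutions of Navier--Stokes equations,
{\it Comm. Pure Appl. Math.} {\bf 64} (2011), 1297--1304.

\bibitem{LXZ} F. Lin, L. Xu and P. Zhang, Global small solutions of 2-D incompressible MHD
system, {\it J. Differential Equations} {\bf 259} (2015), 5440--5485.

\bibitem{LZ} F. Lin and P. Zhang, Global small solutions to an MHD-type system: the
three-dimensional case, {\it Comm. Pure Appl. Math.} {\bf 67} (2014), 531--580.

\bibitem{Pa} M. Paicu, \'Equation anisotrope de Navier--Stokes dans des espaces critiques,
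{\it Rev. Mat. Iberoamericana} {\bf 21} (2005), 179--235.

\bibitem{RWXZ} X. Ren, J. Wu, Z. Xiang and Z. Zhang, Global existence and decay of smooth
solution for the 2-D MHD equations without magnetic diffusion, {\it J. Funct. Anal.}
{\bf 267} (2014), 503--541.

\bibitem{XZ} L. Xu and P. Zhang, Global small solutions to three-dimensional incompressible
magnetohydrodynamical system, {\it SIAM J. Math. Anal.} {\bf 47} (2015), 26--65.

\bibitem{Zh} T. Zhang, An elementary proof of the global existence and uniqueness theorem
to 2-D incompressible non-resistive MHD system, preprint, 2014.

\end{thebibliography}

\end{document}
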